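\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\col}{col}

\begin{document}

\title[Degree Spectra of Superstable Theories]{Every Theory Spectrum Is the Spectrum\\ of a Superstable Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of a complete first-order theory consists of the Turing degrees
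which compute a model of it. Andrews, Cai, Diamondstone, Lempp, and Miller
proved that $\omega$-stable theories do not realize all such spectra.
We show that superstable theories do: for every complete theory $T$
there is a complete superstable theory of graphs whose models are computed by
exactly the same degrees as the models of $T$. Consequently stability,
simplicity, and NIP place no restriction on the spectrum of a theory.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The difficulty of computing a model of a given theory was first
studied in depth for arithmetic. Tennenbaum proved that no nonstandard model of
Peano arithmetic is computable, and a long line of work, culminating in
theorems of Solovay and Knight, determined the degrees of the models of each
of its completions. Andrews and J.\ Miller \cite{AM15} took up the same
question for arbitrary complete theories, calling the resulting set of degrees
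the \emph{spectrum} of the theory. They showed that the PA degrees, for example,
form the spectrum of a theory but not that of any single structure.
Attention then turned to the way in which the model theory of $T$ is reflected in its
spectrum. Andrews and Knight \cite{AK13} built an atomic theory whose spectrum
is not that of a structure. Andrews, Cai, Diamondstone, Lempp, and J.\ Miller
\cite{ACDLM17} did the same with an $\omega$-stable theory, and also proved
that the Andrews--Knight spectrum belongs to no $\omega$-stable theory.
Thus $\omega$-stability is a true restriction on spectra. To our knowledge,
it has remained open whether superstability, stability,
or any weaker dividing line of classification theory is one.

We answer this question for all of these dividing lines at once. Every
spectrum of a complete theory is already the spectrum of a superstable theory,
even of a superstable theory of graphs. By the result of \cite{ACDLM17},
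one cannot descend any further in the stability hierarchy.
Since a superstable theory interprets no unstable one, the proof cannot proceed by
interpreting the given theory. Instead we build a theory each of whose models
must supply either a model of $T$ or an enumeration of a suitable Scott set,
and in the second event we appeal to the theorem of Solovay and Knight.
The remainder of this section collects the definitions and the results to be quoted.
General references are \cite{S87} for computability, \cite{AK00} for
computable structures, and \cite{H93} for model theory.

\subsection{Background on Spectra}
\label{subsec:spectra}

All languages are computable, and all complete theories have infinite models.
A set $D\subseteq\omega$ \emph{computes} a structure with domain $\omega$ if it computes its
atomic diagram. An infinite structure whose domain is $D$-c.e., and whose
functions and relations are uniformly $D$-computable on that domain,
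can be pulled back to one on $\omega$, and we do this without comment.

\begin{defn}
\label{defn:spectrum}
The \emph{spectrum} $\Spec(T)$ of a complete theory $T$ is the set of
Turing degrees which compute a model of $T$.
\end{defn}

One may prefer to count only the exact degrees of models. By Knight's theorem
\cite{K86} this gives the same set, unless $T$ has an automorphically trivial model.
Such a $T$ is strongly minimal, and the theories we construct have no
such models, so Theorem \ref{thm:main} holds under either convention.

For $k\geq 1$, we write $T_k$ for the set of (codes of) $\exists_k$-sentences in $T$.
Clearly $T_k\leq_T T_{k+1}$. If $D$ computes a model $M$ of $T$,
then $T_k$ is $\Sigma^0_k(D)$, that is, c.e.\ in $D^{(k-1)}$, uniformly in $k$.
Likewise $D^{(q)}$ decides the truth in $M$ of formulas with at most $q$ quantifiers,
uniformly in $q$.

\subsection{Background on Scott Sets}
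\label{subsec:scott}

We identify sets with their characteristic functions. The $i$-th \emph{column} of $X$
is $X^{[i]}=\{n:\la i,n\ra\in X\}$. A \emph{Scott set} is a nonempty family of
subsets of $\omega$, closed under join and downwards under $\leq_T$, which contains
a path through each infinite binary tree that it contains. An \emph{enumeration} of a family
is a set $R$ whose columns are exactly the members of the family, and $i$ is an
\emph{$R$-index} for $R^{[i]}$. The one deep result that we use is the following.

\begin{thm}[Solovay and Knight; see {\cite[Theorem 2.5]{K99}}, restated in \cite{AGLRZ}]
\label{thm:SK}
Let $T$ be a complete theory and let $R\leq_T D$ enumerate a Scott set.
Suppose there are functions $t_k$, for $k\geq 1$, which are $\Delta^0_k(D)$
uniformly in $k$, such that every $t_k(s)$ is an $R$-index for a subset of $T_k$ and
$\lim_s t_k(s)$ is an $R$-index for $T_k$. Then $D$ computes a model of $T$.
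\end{thm}

For $Z\subseteq\omega$, let $u^Z(\la i,n\ra)=\Phi_i^Z(n)$ if this
converges to $0$ or $1$, and leave it undefined otherwise. For finite $\ell$,
let $u^Z_\ell$ be the restriction of $u^Z$ to those arguments below $\ell$ on which the
computation halts within $\ell$ steps and consults only $Z\res\ell$. Let $u^Z_\infty=u^Z$.
A set $C$ is \emph{$\ell$-sound over $Z$} if it extends $u^Z_\ell$, and is a
\emph{completion of $Z$} if it is $\infty$-sound over $Z$. Soundness becomes harder
to satisfy as $\ell$ grows, and for finite $\ell$ it depends only on $C\res\ell$ and $Z\res\ell$.

\begin{lemma}[Folklore]
\label{lemma:scott}
Let $\F$ be a nonempty family of sets which contains a completion of
$X_1\oplus\cdots\oplus X_p$ whenever $p\geq 1$ and $X_1,\ldots,X_p\in\F$.
Then the columns of the members of $\F$ form a Scott set containing $\F$.
\end{lemma}
\begin{proof}
Each such column lies in the Turing ideal generated by $\F$. Conversely, each member of
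this ideal has the form $\Phi_i^Z$ for a finite join $Z$ of members of $\F$, and so equals
$C^{[i]}$ for any completion $C$ of $Z$. Thus the columns form this ideal.
Given an infinite $Z$-computable binary tree, consider the partial $Z$-computable function
which sends $\sigma$ to $b\in\{0,1\}$ when it finds a level of the tree at which $\sigma b$
has an extension and $\sigma(1-b)$ has none. Some column of $C$ extends this
function, and following that column from the root produces a path.
\end{proof}

\subsection{Background in Model Theory}
\label{subsec:modeltheory}

A countable complete theory is \emph{superstable} if, for every
$\lambda\geq 2^{\aleph_0}$, there are at most $\lambda$ complete $1$-types over each model of
size at most $\lambda$. We will verify this by counting, and need nothing from the
theory of forking.

In Section \ref{sec:conclusion} we use the following facts about special models in countable
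languages; see \cite[Section 10.4]{H93}. Let $\kappa$ be an uncountable strong limit cardinal.
Every countably infinite structure has a special elementary extension of size $\kappa$, and
elementarily equivalent special structures of size $\kappa$ are isomorphic.
Reducts of special structures are special. A special structure of size $\kappa$ is
$\operatorname{cf}(\kappa)$-saturated and strongly $\operatorname{cf}(\kappa)$-homogeneous,
and each of its infinite subsets which is type-definable over a finite set has size $\kappa$.

\section{Fibered Theories}
\label{sec:fibered}

Our theories will consist of elements colored by unary predicates and arranged in fibers above
tuples of other elements. Coding sets of integers by the unary predicates true of an element
is a familiar device in the study of theory spectra; see \cite{AM15,ACDLM17}.
Fibers above pairs are the basic instance of Shelah's dimensional order property \cite{Sh90},
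and Marker and R.\ Miller \cite{MM17} used them to control the spectra of models
of a stable theory. What we need is a condition, relating the colors in a fiber to the colors
below it, which preserves superstability. An example shows what is at stake.

Let each element $a$ of a sort $A$ carry a set $X(a)\subseteq\omega$, coded by unary predicates,
with these sets dense in $2^\omega$. Above each pair $(a,b)\in A^2$ put an infinite fiber, on which
there is one further predicate $Q$. Suppose we demand that $Q$ hold throughout the fiber when
$X(a)$ precedes $X(b)$ lexicographically, and fail throughout when $X(b)$ precedes $X(a)$.
This demand is first-order, but the formula ``some element above $(a,b)$ satisfies $Q$''
now has the order property.

Next give each element $f$ of a fiber a set $Y(f)$ of its own, and make the demand
on $Q(f)$ only when $X(a)$ and $X(b)$ differ before the first zero of $Y(f)$.
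Any finite part of $Y(f)$ can be followed by a zero. Hence the question whether a
given finite pattern is permitted above $(a,b)$ depends on only finitely many bits
of $X(a)$ and $X(b)$. If we require all permitted patterns to occur,
the order property disappears. Nevertheless, an element with $Y(f)=\omega$,
should a model happen to contain one, must still compare $X(a)$ with $X(b)$ correctly.
The sorts $E_\iota$ in Section \ref{sec:main} will exploit exactly this.
The difference between the two versions is condition (c) below.

\begin{defn}
\label{defn:system}
A \emph{fibered system} $\K$ consists of a countably infinite set of \emph{sorts} together with
the following data for each sort $s$.
\begin{itemize}
\item A finite, possibly empty, sequence $s_1,\ldots,s_p$ of \emph{parent sorts}, with
repetitions allowed. The parent relation must be well-founded.
\item A countable set $I_s$ of \emph{predicates}, these sets being pairwise disjoint.
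Points of $2^{I_s}$ are called \emph{colors}.
\item A set $K_s\subseteq 2^{I_s}\times B_s$, where $B_s=K_{s_1}\times\cdots\times K_{s_p}$
(a single point if $p=0$). We write $K_s(b)=\{c:(c,b)\in K_s\}$ and call its members the colors
\emph{allowed above} $b$.
\end{itemize}
We require that
\begin{enumerate}
\item[(a)] $K_s$ is closed in $2^{I_s}\times B_s$;
\item[(b)] $K_s(b)\neq\emptyset$ for every $b\in B_s$; and
\item[(c)] for every clopen $U\subseteq 2^{I_s}$, the set $\{b\in B_s:K_s(b)\cap U\neq\emptyset\}$
is clopen in $B_s$.
\end{enumerate}
\end{defn}

By compactness, it suffices to check (c) on a basis of clopen sets.

The language of $\K$ is one-sorted. It has a unary relation symbol for each sort and each
predicate, and unary function symbols $\pi_{s,1},\ldots,\pi_{s,p}$, the \emph{parent maps},
for each sort $s$. We consider only structures in which the sorts are pairwise disjoint,
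the predicates in $I_s$ fail outside $s$, and $\pi_{s,i}$ maps $s$ into $s_i$ and is the identity
elsewhere. Elements belonging to no sort are permitted. The \emph{$s$-fiber} above
$\bar a\in s_1\times\cdots\times s_p$ is the set of elements of sort $s$ whose tuple of parents
is $\bar a$. An element $a$ of this fiber has a color $\col(a)\in 2^{I_s}$ and a
\emph{history}, defined recursively by
$$h(a)=(\col(a),h(\bar a)),\qquad\text{where } h(\bar a)=(h(a_1),\ldots,h(a_p)).$$
The structure is \emph{full} if, for every sort $s$:
\begin{enumerate}
\item[(F1)] every $a$ of sort $s$ has $h(a)\in K_s$; and
\item[(F2)] for every $\bar a\in s_1\times\cdots\times s_p$ and every clopen $U$ meeting
$K_s(h(\bar a))$, infinitely many elements of the $s$-fiber above $\bar a$ have color in $U$.
\end{enumerate}

\begin{prop}
\label{prop:superstable}
The full structures for a fibered system $\K$ are the models of a complete
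superstable theory $\Th(\K)$, which has quantifier elimination.
\end{prop}
\begin{proof}
By well-foundedness and K\"onig's Lemma, there are only finitely many ways to descend
from a given sort through parent sorts. So the ancestors of an element $a$ of sort $s$,
including $a$ itself, are given by a fixed finite list of terms $\tau(a)$, and finitely generated
substructures are finite. The history $h(a)$ simply records the truth values of the atomic formulas
$P(\tau(a))$. In this way $K_s$ is, by (a) and induction, a closed subset of a product of copies of
$\{0,1\}$, so (F1) is expressed by a set of universal sentences. A clopen subset of $B_s$
is described by a quantifier-free formula, so by (c), condition (F2) is also expressed by a set
of sentences. Full structures exist: build the sorts recursively, giving each fiber
a countable dense set of allowed colors, each repeated infinitely often.
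By (b), every sort of a full structure is infinite.

Let $N$ and $N'$ be $\omega$-saturated full structures, let $f$ be an isomorphism between
finite (possibly empty) substructures of them, and let $a\in N$ lie outside the domain of $f$.
We extend $f$ to $a$. By treating the ancestors of $a$ first, we may assume that
its parents $\bar a$ lie in the domain. If $a$ has sort $s$, then $h(f(\bar a))=h(\bar a)$,
so $\col(a)$ is allowed above $h(f(\bar a))$. By (F2) and saturation, the $s$-fiber above
$f(\bar a)$ contains an element of color $\col(a)$ outside the range of $f$, and we send $a$ to it.
If $a$ has no sort, we send it to a new element with no sort, which exists by saturation since
there are infinitely many sorts. The situation is symmetric in $N$ and $N'$, so
completeness and quantifier elimination follow.

The type of an element $a$ over a model $M$ is therefore determined by its sort (if any),
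its history, the equalities among the finitely many terms $\tau(a)$, and the equalities between
these terms and elements of $M$. This leaves at most $|M|+2^{\aleph_0}$ possibilities.
\end{proof}

\section{Hidden Predicates}
\label{sec:hidden}

A model of $T$ will be able to determine some of our predicates only with the help of several jumps.
Such predicates can be removed from the language, while remaining definable, by the method
of Marker extensions \cite{M89}, which was applied to theory spectra in \cite{AM15}.
The version given here amounts to attaching the back-and-forth trees of finite height
used by Hirschfeldt and White \cite{HW02}. It has the advantage of turning a fibered system into
another fibered system.

\begin{defn}
\label{defn:graded}
A \emph{graded system} is a fibered system whose sorts, parent sequences, and predicates
are given computably, with a computable assignment of a \emph{level} $n\in\omega$ to
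each predicate. No effectiveness is required of the sets $K_s$.

A \emph{$D$-presentation} of a graded system is a full structure on $\omega$ in which the sorts,
the parent maps, and the predicates of level $0$ are uniformly $D$-computable, and each predicate
of level $n\geq 1$ is $\Sigma^0_n(D)$, uniformly in the predicate.
\end{defn}

\begin{prop}
\label{prop:hidden}
For every graded system $\K$ there is a complete superstable theory $T_\K$ such that
a set $D$ computes a model of $T_\K$ if and only if $\K$ has a $D$-presentation.
\end{prop}
\begin{proof}
We enlarge $\K$ to a graded system $\K^+$. For each predicate $P\in I_s$ of level $n\geq 1$,
write $s(P,n)=s$ and $P_n=P$, and add new sorts $s(P,n-1),\ldots,s(P,0)$.
For $j<n$, the sort $s(P,j)$ has the single parent sort $s(P,j+1)$ and a single
predicate $P_j$, of level $j$. Above an element satisfying $P_{j+1}$, both values of $P_j$ are
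allowed. Above any other element, $P_j$ must hold. Conditions (a), (b), and (c) are immediate.
In every full structure for $\K^+$, each $a$ of sort $s(P,j+1)$ satisfies
$$P_{j+1}(a)\iff\text{some $b$ in the $s(P,j)$-fiber above $a$ has }\neg P_j(b).$$
Hence each predicate of level $n\geq 1$ has an $\exists_n$-definition, found effectively,
in the language consisting of the sorts, parent maps, and level-$0$ predicates of $\K^+$.
Let $T_\K$ be the reduct of $\Th(\K^+)$ to this language. It is complete and superstable
by Proposition \ref{prop:superstable}, and $\Th(\K^+)$ is an extension of it by definitions.

Suppose $D$ computes a model of $T_\K$. Expand the model by these definitions and then discard the
symbols not belonging to $\K$. The elements of the new sorts now have no sort,
and the result is a $D$-presentation of $\K$.

Conversely, starting with a $D$-presentation of $\K$, we adjoin the sorts $s(P,j)$ for
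$j=n-1,\ldots,0$ in turn. Given a $\Sigma^0_{j+1}(D)$ index for $P_{j+1}$, we can effectively write
$$P_{j+1}(a)\iff\exists i\,\neg Q(a,i),$$
where $Q$ is $\Sigma^0_j(D)$ (or $D$-computable, if $j=0$) and $Q(a,0)$ always holds.
Let the $s(P,j)$-fiber above $a$ consist of new elements $(P,j,a,i,l)$ for $i,l\in\omega$,
and let $P_j$ hold of such an element just if $Q(a,i)$ does. The colors occurring in this fiber
are exactly the allowed ones, each infinitely often. The process is uniform in $P$,
so the reduct of the resulting full structure is a $D$-computable model of $T_\K$.
\end{proof}

\section{Superstable Theories with Prescribed Spectra}
\label{sec:main}

\begin{thm}
\label{thm:main}
For every complete theory $T$ there is a complete superstable theory $T^*$ with
$\Spec(T^*)=\Spec(T)$. Indeed, $T^*$ may be taken to be $T_\K$ for a graded system $\K$.
\end{thm}

We first explain the plan. Each element $x$ of a sort $H$ will be colored by a completion
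of $T$ in a language with new constants $c_0,c_1,\ldots$. If this completion has Henkin witnesses,
then its quantifier-free part computes a model of $T$. First-order axioms cannot insist that
the witnesses appear. They can, however, impose obligations above $x$ which grow for as long
as some witness is missing. From a model of $T$ we will produce only completions with witnesses,
so all obligations will be finite and can be met using finite sets.
A model of $T^*$ in which a witness never appears must meet the obligations in full,
and we arrange that it then satisfies the hypotheses of Theorem \ref{thm:SK}.

The first obligation is to list the fragments $T_k$, along with other sets.
The natural second obligation would be to list, above each tuple of listed sets, a completion
of their join. This would give a Scott set. But a completion of $X_1\oplus X_2$ compares
$X_1$ with $X_2$ lexicographically, and as we saw in Section \ref{sec:fibered}, that destroys
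stability. So we offer the model a choice. Fix a countable Scott set
$\G=\{G_m\}$ containing every $T_k$. Above each tuple, and for each $m$, the model must list
candidates for $G_m$, some of them correct. An incorrect candidate may give itself away at a finite stage.
If it never does, then the model must list a completion for the tuple.
Now either every tuple receives a completion, and the listed sets generate a Scott set; or
some tuple receives none, in which case every incorrect candidate above that tuple gives itself away,
and we can enumerate $\G$ itself.

\begin{proof}
Replacing functions and constants by their graphs does not change the spectrum, so we
assume that the language $L$ of $T$ is relational. By Proposition \ref{prop:hidden}, it suffices
to build a graded system $\K$ which has a $D$-presentation just if $D$ computes a model of $T$.

For each pair $m=(k,i)$ with $k\geq 1$, let $G_m$ be the $i$-th set c.e.\ in
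the $k$-th jump of $T_k$. The family $\G$ of all these sets consists of the sets arithmetical in
some $T_k$. It is a Turing ideal closed under the jump, hence a Scott set.
There is a computable function $k\mapsto m(k)$ with $G_{m(k)}=T_k$.
If $D$ computes a model of $T$, then $G_{(k,i)}\leq_T D^{(2k+1)}$ uniformly in $k$ and $i$.

For $Y\subseteq\omega$, let $z(Y)$ be the least $n$ with $2n+1\notin Y$, or $\infty$ if there is none.
Thus $z(Y)$ is finite for every finite $Y$, while $z(G_m\oplus\omega)=\infty$.

Let $L_c=L\cup\{c_0,c_1,\ldots\}$. A \emph{requirement} is an $L_c$-sentence $r$ of the form
$\exists y\,\psi(y)$. We write $q(\varphi)$ for the number of quantifiers in a sentence $\varphi$.
If $\Gamma$ is a maximal consistent set of $L_c$-sentences, its \emph{waiting time} for $r$ is
$$w_r(\Gamma)=\begin{cases}
0,&\text{if }r\notin\Gamma,\\
\text{the least $i$ with }\psi(c_i)\in\Gamma,&\text{if $r\in\Gamma$ and such an $i$ exists,}\\
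\infty,&\text{otherwise.}
\end{cases}$$
For each finite $\ell$, the value $\min(\ell,w_r(\Gamma))$ depends on the membership in $\Gamma$
of only finitely many sentences.

\medskip
\textbf{The system $\K$.}
There are four kinds of sorts. When we say that a color includes a set, we mean that the sort has
a sequence of predicates giving the bits of that set. The sorts in (2) and (4) are called
\emph{list sorts}, and each element $a$ of a list sort carries a set $X(a)$ of level $0$.

\begin{enumerate}
\item
The sort $H$ has no parents, and has a predicate for each $L_c$-sentence $\varphi$.
Its level is $0$ if $\varphi$ is quantifier-free, and $q(\varphi)+1$ otherwise.
The allowed colors are the maximal consistent sets $\Gamma\supseteq T$ of $L_c$-sentences.

\item
For each requirement $r$ and each $k>q(r)$ there is a list sort $A_{r,k}$, with parent sort $H$.
A color is a triple $(X,\alpha,\beta)$, where $X$ is a set of level $0$ and $\alpha,\beta$
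are bits of level $k$. It is allowed above $\Gamma$ if, with $w=w_r(\Gamma)$,
\begin{align*}
\alpha=1&\implies X\cap[0,w)\subseteq T_k,\\
\beta=0&\implies T_k\cap[0,w)\subseteq X.
\end{align*}

\item
Let $\iota=(r,m,\bar s)$, where $r$ is a requirement, $m=(k,i)$ is as above, and
$\bar s=(s_1,\ldots,s_p)$ is a nonempty sequence of list sorts. There is a sort $E_\iota$
with parent sorts $H,s_1,\ldots,s_p$. A color is a triple $(Y,C,\gamma)$, where $Y$ is a set of level $0$,
and the set $C$ and the bit $\gamma$ have level $n_\iota=q(r)+2k+2$.
Suppose that the first parent has color $\Gamma$ and the others carry the sets $X_1,\ldots,X_p$.
Put $w=w_r(\Gamma)$ and $Z=X_1\oplus\cdots\oplus X_p$. The color is allowed if
\begin{align*}
\gamma=1&\implies Y\res w=(G_m\oplus\omega)\res w,\\
\gamma=0&\implies C\text{ is $z(Y)$-sound over }Z.
\end{align*}

\item
For each such $\iota$ there is a list sort $F_\iota$, with parent sort $E_\iota$.
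A color is a pair $(X,\delta)$, where $X$ is a set of level $0$ and $\delta$ is a bit of level $n_\iota$.
It is allowed above a parent of color $(Y,C,\gamma)$ if
$$\delta=1\implies X=C.$$
\end{enumerate}
The sorts are the finite expressions generated by these rules, with (3) and (4) applied
repeatedly. They form a computable set, and the parent relation is well-founded.
Call a color in (2), (3), or (4) \emph{finite} if all the sets occurring in it are finite.

\begin{lemma}
\label{lemma:open}
$\K$ is a graded system. Moreover, the finite allowed colors are dense among the allowed colors
in (2) and (3) whenever $w<\infty$, and in (4) whenever $C$ is finite.
\end{lemma}
\begin{proof}
The allowed colors for $H$ form a nonempty closed set by the Compactness Theorem,
and (c) is trivial for a sort without parents. Each of the other constraints is a conjunction of clopen
conditions. For instance, the second constraint in (3) says, for each finite $\ell$,
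that if $\gamma=0$ and $z(Y)\geq\ell$ then $C$ is $\ell$-sound over $Z$. This gives (a).
The colors $(\emptyset,0,1)$, $(\emptyset,\emptyset,0)$, and $(\emptyset,0)$ are always allowed in
(2), (3), and (4) respectively, which gives (b).

For (c) and for density, let $U$ be a basic clopen set of colors, prescribing
the single bits and the first $\ell$ bits of each set.

In (2), $U$ contains an allowed color if and only if the prescribed bits obey the two constraints below
$\min(\ell,w)$. Indeed, if they do, we may make $X$ agree with $T_k$ on $[\ell,w)$ and put nothing
else into it. This criterion depends only on $\min(\ell,w)$, so it is clopen, and the
color produced is finite if $w$ is. The same argument covers (3) when $U$ prescribes $\gamma=1$:
copy $G_m\oplus\omega$ into $Y$ on $[\ell,w)$, and extend the prescribed part of $C$ by zeros.

Suppose that $U$ prescribes $\gamma=0$ in (3). Let $Y_0$ and $C_0$ be the finite sets obtained by
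extending the prescribed bits by zeros. Then $z(Y_0)\leq\ell$, and $z(Y_0)\leq z(Y)$ for every $Y$
with the prescribed bits. Hence $U$ contains an allowed color if and only if $C_0$ is
$z(Y_0)$-sound over $Z$, in which case $(Y_0,C_0,0)$ is one. This criterion depends only on $Z\res\ell$.

In (4), if $U$ prescribes $\delta=0$, then all of its colors are allowed. If it prescribes $\delta=1$,
then it contains an allowed color, namely $(C,1)$, just when the prescribed part of $X$ is $C\res\ell$.
\end{proof}

\begin{lemma}
\label{lemma:forward}
If $D$ computes a model $M$ of $T$, then $\K$ has a $D$-presentation.
\end{lemma}
\begin{proof}
Let $H$ consist of the pairs $x=(\sigma,l)\in\omega^{<\omega}\times\omega$. To color $x$,
interpret $c_i$ in $M$ as $\sigma(i)$ for $i<|\sigma|$ and as $i-|\sigma|$ for $i\geq|\sigma|$,
and let $\Gamma_x$ be the theory of this expansion. These predicates have the required complexity.
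Since $T$ is complete, each $L_c$-sentence consistent with $T$ lies in $\Gamma_x$ for
infinitely many $x$, so (F2) holds for $H$. The constants name every element of $M$. Therefore
each $w_r(\Gamma_x)$ is finite, and $D^{(q(r))}$ computes it, uniformly in $r$ and $x$.

For each remaining sort $s$, and each tuple $\bar a$ of parents, let the $s$-fiber above $\bar a$
consist of the tuples $(s,\bar a,c,l)$, where $l\in\omega$ and $c$ is any finite color for $s$,
given by canonical indices. We call $c$ the \emph{proposed} color of the element. The domain,
the sorts, and the parent maps are then computable. We will assign actual colors so that:
\begin{itemize}
\item the actual color is finite and allowed;
\item it agrees with the proposed color on all predicates of level $0$; and
\item it equals the proposed color whenever that color is allowed.
\end{itemize}
These conditions make the level-$0$ predicates computable and, by Lemma \ref{lemma:open},
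make the structure full. It remains to meet them at the specified levels.

For an element of $A_{r,k}$ above $x$, with proposed color $(X,\alpha_0,\beta_0)$
and with $w=w_r(\Gamma_x)$, define
\begin{align*}
\alpha=1&\iff\alpha_0=1\text{ and }X\cap[0,w)\subseteq T_k,\\
\beta=1&\iff\beta_0=1\text{ or }T_k\cap[0,w)\not\subseteq X.
\end{align*}
The three conditions hold. Since $k>q(r)$, the oracle $D^{(k-1)}$ computes $w$, and it enumerates $T_k$.
Both right-hand sides use only positive information about $T_k$, so both predicates are
$\Sigma^0_k(D)$, uniformly.

For an element of $E_\iota$ with proposed color $(Y,C_0,\gamma_0)$, keep this color if it is allowed.
Otherwise use $(Y,C_1,0)$, where $C_1=\{j:u^Z_{z(Y)}(j)=1\}$. This color is allowed,
and is finite because $z(Y)$ is. The oracle $D^{(n_\iota-1)}$ computes both $w$ and $G_m$, so it
decides which case applies and finds a canonical index for the actual color.

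For an element of $F_\iota$ with proposed color $(X,\delta_0)$, let $\delta=1$ just if
$\delta_0=1$ and $X$ equals the set $C$ in the actual color of the parent. This is a comparison of
canonical indices, so $D^{(n_\iota-1)}$ decides it too. Thus all the predicates of level $n_\iota$
in these two sorts are uniformly $\Sigma^0_{n_\iota}(D)$.
\end{proof}

\begin{lemma}
\label{lemma:backward}
If $\K$ has a $D$-presentation $N$, then $D$ computes a model of $T$.
\end{lemma}
\begin{proof}
Fix an element $x$ of sort $H$ in $N$, with color $\Gamma$. If every $w_r(\Gamma)$ is finite,
then $\Gamma$ is a complete Henkin theory. The constants, modulo the equalities in $\Gamma$,
then form a model of $T$. The quantifier-free part of $\Gamma$ is $D$-computable, so
by choosing the least constant in each class we obtain a $D$-computable model.

Assume from now on that $w_r(\Gamma)=\infty$ for some fixed $r$. We will verify the
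hypotheses of Theorem \ref{thm:SK}. Let $a_0,a_1,\ldots$ be a $D$-computable listing of all elements of
$N$ lying in list sorts, and let $\F=\{X(a_j):j\in\omega\}$.

\medskip
\textbf{Case 1.} \emph{The join of each nonempty finite sequence from $\F$ has a completion in $\F$.}
Define $R\leq_T D$ by
$$R^{[2j]}=X(a_j),\qquad R^{[2\la j,i\ra+1]}=X(a_j)^{[i]}.$$
By Lemma \ref{lemma:scott}, $R$ enumerates a Scott set. From an element $a$ of a list sort,
$D$ computes an $R$-index for $X(a)$.

Let $k>q(r)$, and consider the $A_{r,k}$-fiber above $x$. Since $w=\infty$, each of its elements $b$
with $\alpha=1$ has $X(b)\subseteq T_k$, and if also $\beta=0$ then $X(b)=T_k$.
The color $(T_k,1,0)$ is allowed, so by (F2) there are elements with $\alpha=1$ and $\beta=0$.
Using $D^{(k-1)}$, list the elements $b_0,b_1,\ldots$ of the fiber which have $\alpha=1$,
and also enumerate those which have $\beta=1$. Let $t_k(s)$ be the $R$-index computed for $X(b_j)$,
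where $j$ is least such that $b_j$ has not appeared in the second enumeration by stage $s$.
Such a $j$ always exists, and for large $s$ it is the least $j$ for which $b_j$ has $\beta=0$.
So $t_k$ is as required, uniformly in $k$.

For the finitely many $k\leq q(r)$, the set $T_k$ is computable from $T_{q(r)+1}$ and hence
lies in the Scott set. We let $t_k$ be constantly equal to an $R$-index for it.

\medskip
\textbf{Case 2.} \emph{For some nonempty tuple $\bar a$ of elements of list sorts,
the join $Z$ of the sets they carry has no completion in $\F$.}
Let $\bar s$ be the sequence of sorts of $\bar a$. For each $m$, let $\E_m$ be the
$E_\iota$-fiber above $(x,\bar a)$, where $\iota=(r,m,\bar s)$. We claim that every $e\in\E_m$ satisfies
\begin{equation}
\label{eq:honest}
z(Y(e))=\infty\implies Y(e)=G_m\oplus\omega.
\end{equation}
If $e$ has $\gamma=1$, this holds because $w=\infty$. Suppose that $e$ has $\gamma=0$ and
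$z(Y(e))=\infty$. Then $C(e)$ is a completion of $Z$. The color $(C(e),1)$ is allowed in the
$F_\iota$-fiber above $e$, so by (F2) that fiber contains some $f$ with $\delta=1$.
But then $C(e)=X(f)\in\F$, contrary to the choice of $\bar a$. This proves \eqref{eq:honest}.
Also, the color $(G_m\oplus\omega,\emptyset,1)$ is allowed above $(x,\bar a)$. So by (F2)
some $e\in\E_m$ has $\gamma=1$, and this $e$ has $z(Y(e))=\infty$.

Let $e_0,e_1,\ldots$ be a $D$-computable listing of $\bigcup_m\E_m$, and put
$$R^{[j]}=\{n:n<z(Y(e_j))\text{ and }2n\in Y(e_j)\}.$$
The condition $n<z(Y)$ says only that $1,3,\ldots,2n+1\in Y$, so $R\leq_T D$.
By \eqref{eq:honest}, if $e_j\in\E_m$ then $R^{[j]}$ is either finite or equal to $G_m$,
and we have just seen that every $G_m$ occurs. Since $\G$ contains all finite sets,
$R$ enumerates the Scott set $\G$.

Given $m$, the oracle $D'$ can search for a $j$ with $e_j\in\E_m$ and $z(Y(e_j))=\infty$,
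and such a $j$ is an $R$-index for $G_m$. For $k\geq 2$, let $t_k$ be constantly equal to the index
so found for $G_{m(k)}=T_k$. Let $t_1$ be constantly equal to a fixed $R$-index for $T_1$.
These functions are $\Delta^0_k(D)$ uniformly in $k$.

\medskip
In either case Theorem \ref{thm:SK} shows that $D$ computes a model of $T$.
\end{proof}

Lemmas \ref{lemma:open}, \ref{lemma:forward}, and \ref{lemma:backward}, together with
Proposition \ref{prop:hidden}, show that $T^*=T_\K$ is complete and superstable and has
the same spectrum as $T$.
\end{proof}

The two directions of this proof are quite different. A single procedure converts each model of $T$
into a model of $T^*$. In the other direction one must know which case
applies, along with finitely many parameters, and the model of $T$ obtained from Theorem \ref{thm:SK}
need bear no structural relation to the model of $T^*$ from which it was computed.

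\section{Spectra of Complete Theories}
\label{sec:conclusion}

The language of $T^*$ is infinite. It is known that theories can be coded into graphs without changing
their spectra \cite{AM15}, but here the coding must also preserve superstability.
This calls for some care, since a coding which defined the parent maps uniformly across all sorts
would give nonstandard elements an infinite tree of ancestors. We avoid this by using paths of different
lengths for different sorts.

\begin{prop}
\label{prop:graphs}
For every graded system $\K$ there is a complete superstable theory of symmetric irreflexive graphs
with the same spectrum as $T_\K$.
\end{prop}
\begin{proof}
We first allow loops. For each sort $s$ of $\K^+$, introduce the following \emph{tags}:
$(s,j)$ for $j\in\omega$; $(s,P,\varepsilon)$ for each level-$0$ predicate $P$ of $s$ and each
$\varepsilon\in\{0,1\}$; and $(s,\pi)$ for each parent map $\pi$ of $s$.
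Computably assign distinct lengths, all at least $5$, to the tags.
Given $N\models T_\K$, the graph $\Delta(N)$ has a looped vertex for each element of $N$ which has a sort.
For each $a$ of sort $s$ we add \emph{threads} beginning at $a$. These are paths through new unlooped
vertices, with lengths given by their tags. There is a thread from $a$ to $a$ for each tag $(s,j)$,
a thread from $a$ to $a$ for each tag $(s,P,\varepsilon)$ such that $\varepsilon$ is the truth value of $P(a)$,
and a thread from $a$ to $\pi(a)$ for each tag $(s,\pi)$.

Let $N$ be countable, fix $\lambda\geq 2^{\aleph_0}$, and let $\kappa$ be a strong limit cardinal of
cofinality greater than $\lambda$. Take a special elementary extension $(N^*,\Delta^*)$ of size $\kappa$
of the pair $(N,\Delta(N))$, including the map from the looped vertices into $N$.
In $\Delta^*$, distinct looped vertices are never adjacent, every unlooped vertex has exactly two neighbors,
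and there is no cycle of unlooped vertices. For each finite length, the threads of that length
are exactly those prescribed by $N^*$. All of these are first-order statements. Every other maximal
path of unlooped vertices is therefore a ray attached to a looped vertex, or a two-way infinite line.
It follows that $\Delta^*$ arises from $\Delta(N^*)$ by adding
\begin{itemize}
\item $\kappa$ rays at each looped vertex;
\item $\kappa$ components each consisting of one looped vertex with $\kappa$ rays; and
\item $\kappa$ two-way infinite lines.
\end{itemize}
The cardinalities are as stated because there are infinitely many sorts and arbitrarily long threads at
each looped vertex of $\Delta(N)$, so that the relevant type-definable sets are infinite.
Thus $N^*$ determines $\Delta^*$ up to isomorphism. Since $T_\K$ and $\kappa$ determine $N^*$,
the theory $T_\Delta=\Th(\Delta(N))$ does not depend on $N$.

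To see that $T_\Delta$ is superstable, let $B\subseteq\Delta^*$ have size at most $\lambda$.
Let $B_0\subseteq N^*$ consist of the looped vertices of $\Delta(N^*)$ which lie in $B$ or
are endpoints of threads or rays meeting $B$. Then $|B_0|\leq\lambda$. By the description above,
each automorphism of $N^*$ fixing $B_0$ pointwise induces an automorphism of $\Delta^*$ fixing $B$ pointwise.
As $T_\K$ is superstable and $N^*$ is strongly $\lambda^+$-homogeneous, the looped vertices
of $\Delta(N^*)$ fall into at most $\lambda$ orbits over $B$. For a representative $a$ of each orbit,
the threads beginning at $a$ contain only countably many vertices. The rays at $a$ contribute at most
$\lambda$ orbits, since those which miss $B$ can be permuted freely. The additional components
likewise contribute at most $\lambda$ orbits. By saturation, there are at most $\lambda$ types over $B$.

A copy of $\Delta(N)$ is computable from $N$. Conversely, let $D$ compute a model of $T_\Delta$.
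The looped vertices carrying a thread with some tag $(s,0)$ form a $D$-c.e.\ set.
On this set, the sorts, level-$0$ predicates, and parent maps can all be computed by searching for threads.
Consider the axioms (F1) and (F2) for $\K^+$, with the predicates of positive level replaced by their
definitions. Each of them quantifies only over finitely many specified sorts, and so translates into
a sentence of $T_\Delta$. Hence the structure we have recovered is a model of $T_\K$, and
$\Spec(T_\Delta)=\Spec(T_\K)$.

Finally we remove the loops. For $\Delta\models T_\Delta$, form $\Delta^\circ$ by attaching
a new $3$-cycle at each looped vertex and a new $4$-cycle at each unlooped vertex, and deleting the loops.
These are the only cycles of length $3$ or $4$ in $\Delta^\circ$. The original vertices are those
with at least three neighbors, and the attached cycle tells whether each was looped.
So $\Delta$ and $\Delta^\circ$ each compute a copy of the other. The form of $\Delta^\circ$ is first-order
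expressible, so every model of $\Th(\Delta^\circ)$ arises in this way from a model of $T_\Delta$.
Since $\Delta^\circ$ is uniformly interpretable in $\Delta$, its theory is independent of $\Delta$
and is superstable.
\end{proof}

\begin{thm}
\label{thm:allspectra}
The following conditions on a set $\Sc$ of Turing degrees are equivalent.
\begin{enumerate}
\item $\Sc$ is the spectrum of a complete theory.
\item $\Sc$ is the spectrum of a complete superstable theory.
\item $\Sc$ is the spectrum of a complete superstable theory of symmetric irreflexive graphs.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (2) and (2) implies (1). Theorem \ref{thm:main} and
Proposition \ref{prop:graphs} show that (1) implies (3).
\end{proof}

For example, the degrees of the models of any completion of Peano arithmetic, or of ZFC,
are exactly the degrees of the models of some superstable theory of graphs. We can also now
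say precisely where the stability hierarchy is visible to spectra.

\begin{cor}
\label{cor:hierarchy}
The classes of superstable, stable, simple, and NIP theories each realize all theory spectra.
The class of $\omega$-stable theories does not.
\end{cor}
\begin{proof}
Each of the first four classes contains the superstable theories. The last assertion is the theorem of
\cite{ACDLM17} that the spectrum constructed in \cite{AK13} is not the spectrum of an $\omega$-stable theory.
\end{proof}

Two questions are not addressed by our construction. The fibers above tuples were needed in
Lemma \ref{lemma:backward} to handle joins, and we do not know whether every theory spectrum is
realized by a superstable theory without the dimensional order property.
Also, the sort $H$ carries a perfect set of types whatever $T$ may be. So it remains to be decided whether
the spectrum of a theory with only countably many types over $\emptyset$ is always the spectrum of an
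$\omega$-stable theory.

\end{document}
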